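\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\BV}{\operatorname{BV}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Leb}{\operatorname{Leb}}

\title{Large Derivatives and Statistical Properties for Interval Maps with Critical Points and Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study interval maps with critical points, discontinuities and singularities of infinite derivative that are expanding away from these points. Under standard nonflatness conditions, we show that if the derivatives along critical orbits tend to infinity, at no prescribed rate, then there are absolutely continuous invariant probability measures, correlations decay superpolynomially, and the vector-valued almost sure invariance principle holds with error $O(n^\lambda)$ for every $\lambda>0$. Under the summability conditions used previously, we obtain the same error term and stretched exponential decay.
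\end{abstract}

\section{Introduction and statement of results}

A smooth multimodal map with repelling periodic points has good statistical properties as soon as the derivatives along its critical orbits tend to infinity. Bruin, Rivera-Letelier, Shen and van Strien~\cite{BRSS} obtained an absolutely continuous invariant probability measure (acip) under this condition, and Rivera-Letelier and Shen~\cite{RS} proved superpolynomial mixing.

For maps that also have singularities, the known results require the derivatives to grow at a definite rate and to dominate the recurrence of the critical orbits~\cite{DHL,ALV,LM}. Luzzatto and Melbourne~\cite[Remark~1.8(3)]{LM} asked whether the theorem of~\cite{RS} extends to such maps. We give a positive answer under the regularity conditions stated below. We also sharpen the limit theorems of~\cite{LM} for all the maps considered there.

The maps are described in \S\ref{ss:maps}. The results are stated in \S\S\ref{ss:limit} and~\ref{ss:decay}, and the proofs are outlined in \S\ref{ss:strategy}.

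\subsection{The class of maps}\label{ss:maps}

Let $I=[0,1]$ and let $\cC$ be a nonempty finite set of one-sided points $z^\pm$ of $I$, containing both sides of each interior point that occurs. We also write $\cC$ for the underlying subset of $I$. The map $f:I\to I$ is $C^2$ with $f'\ne0$ on $I\setminus\cC$, and has a one-sided limit $f(c)$ at each $c\in\cC$. Put $\rho(x)=d(x,\cC)$ and $\Delta(r)=\{\rho\le r\}$, and let $\Delta(c,r)$ be the closed one-sided $r$-neighbourhood of $c$. The following two assumptions, taken from~\cite{ALV,LM}, are in force throughout.

\begin{description}
\item[(A1)] \emph{Each $c\in\cC$ has an order $\ell=\ell(c)>0$, $\ell\ne1$, such that near $c$,}
\[
|f(x)-f(c)|\approx\rho(x)^\ell,\qquad |f'(x)|\approx\rho(x)^{\ell-1},\qquad |f''(x)|\approx\rho(x)^{\ell-2}.
\]
\item[(A2)] \emph{There is $\kappa>0$ such that the following holds for all small $\delta>0$. If $x,\dots,f^{n-1}x\notin\Delta(\delta)$, then $|(f^n)'(x)|\ge c(\delta)e^{\lambda(\delta)n}$, where $c(\delta),\lambda(\delta)>0$. If in addition $f^nx\in\Delta(\delta)$, then $|(f^n)'(x)|\ge\kappa$.}
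\end{description}

Here $\approx$ means that the ratio is bounded above and below. A point $c$ is \emph{critical} if $\ell(c)>1$ and \emph{singular} if $\ell(c)<1$. For critical $c$ we suppose that the orbit of $f(c)$ avoids $\cC$, and write
\[
D_n=|(f^n)'(fc)|,\qquad E_n=D_{n-1}^{1/(2\ell(c)-1)},\qquad d_n=\rho(f^nc).
\]
Call $z$ \emph{mixed} if $z^-,z^+\in\cC$ have different orders and the larger order $\ell^*(z)$ exceeds~$1$. Let $Sf$ denote the Schwarzian derivative. We assume one of the following two conditions.

\begin{description}
\item[(LD) Large derivatives.]
\emph{(i) $D_n\to\infty$ for each critical $c$. If $f$ has mixed points $z$, then also $D_{n-1}|f^nc-z|^{\ell^*(z)-1}\to\infty$ for each of them.}

\emph{(ii) $f$ is $C^3$ on $I\setminus\cC$, with $Sf\le-C^{-1}\rho^{-2}$ near the critical points and $Sf\le C\rho^{-2}$ near the singular points.}
\item[(SC) Summability.]
\emph{$\sum_n d_n^{-1}E_n^{-1}<\infty$ for each critical $c$.}
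\end{description}

Part (ii) of (LD) follows from the usual nonflatness condition, that $f$ has the form $x\mapsto x^\ell$ near each $c$ in $C^3$ coordinates. Without mixed points, part (i) is just $D_n\to\infty$. Neither condition involves the orbits of singular points.

The conditions used in~\cite{LM} are
\[
\text{(A3$_p$)}\quad\sum_n n^pd_n^{-1}\log d_n^{-1}\,E_n^{-1}<\infty,\qquad
\text{(A4$_p$)}\quad\sum_n n^pE_n^{-1}<\infty .
\]
Since $d^{-1}\le e+d^{-1}\log d^{-1}$, conditions (A3$_0$) and (A4$_0$) already imply (SC).

\begin{thm}\label{thm:acip}
Assume (A1), (A2), and either (LD) or (SC). Then $f$ has finitely many ergodic acips, and their basins cover Lebesgue almost all of $I$.
\end{thm}

This was proved in~\cite{ALV} under a condition stronger than (SC). It was conjectured there that conditions on derivative growth alone cannot give a general existence theorem. Theorem~\ref{thm:acip} shows that they do for nonflat maps without mixed points that satisfy (A2).

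\subsection{Results on statistical limit laws}\label{ss:limit}

Let $\mu$ be an ergodic acip and let $\phi:I\to\R^d$ have bounded variation, with $\int\phi\,d\mu=0$. Put $\phi_n=\sum_{j<n}\phi\circ f^j$. The \emph{almost sure invariance principle} (ASIP) holds with exponent $\lambda$ if the process $(\phi_n)$ can be realised on a probability space carrying a $d$-dimensional Brownian motion $W$, possibly degenerate, so that $\phi_n=W(n)+O(n^\lambda)$ almost surely.

\begin{thm}\label{thm:ASIP}
Assume (A1), (A2), and either (LD) or (SC). For every ergodic acip and every mean zero $\BV$ observable $\phi:I\to\R^d$, the ASIP holds with every exponent $\lambda>0$.
\end{thm}

Theorem~1.3 of~\cite{LM} assumes (A3$_\epsilon$) and (A4$_p$) with $\epsilon>0$ and $p>2$, and gives only $\lambda>p/(4p-4)>1/4$. Theorem~\ref{thm:ASIP} also implies the central limit theorem and its functional form. So the hypothesis in~\cite[Theorem~1.4]{LM} that the reciprocal of the induced density is integrable is not needed.

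\subsection{Results on decay of correlations}\label{ss:decay}

\begin{thm}\label{thm:decay}
Assume (A1), (A2), and either (LD) or (SC), and let $\mu$ be a mixing acip. Then
\[
\Bigl|\int v\,w\circ f^n\,d\mu-\int v\,d\mu\int w\,d\mu\Bigr|\le\eta_n\|v\|_{\BV}|w|_\infty
\]
for all $v\in\BV$, $w\in L^\infty$ and $n\ge1$, where
\begin{itemize}
\item[(a)] under (LD), $\eta_n=O(n^{-q})$ for every $q>0$;
\item[(b)] under (SC), $\eta_n=O(e^{-n^\gamma})$ for some $\gamma>0$.
\end{itemize}
\end{thm}

\begin{rmk}
(1) In~\cite{LM}, superpolynomial decay is deduced from (A4$_p$) for all $p$ together with (A3$_p$) for some $p>1$. Exponential decay is proved there when $d_nE_n$ grows exponentially, and we do not improve that result.

(2) For maps with discontinuous critical points, see Cui~\cite{Cui}, who obtains mixing rates from summability conditions, and Cui and Ding~\cite{CD}, who obtain acips.

(3) The first entry bound $\kappa$ in (A2) is essential to our argument. It is not assumed in~\cite{RS}, so we do not recover their smooth theorem in full. We also do not know whether the extra requirement at mixed points can be dropped. It is used only in Lemma~\ref{lem:space}.
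\end{rmk}

\subsection{Outline of the proofs}\label{ss:strategy}

The main step is to show that an orbit which visits a small neighbourhood of $\cC$ a fixed number of times, at comparable distances, has large derivative. Under (SC) this follows from the binding argument of~\cite{ALV}. Under (LD) we adapt the one-sided Koebe argument of~\cite{BRSS}.

The obstacle is that the Schwarzian derivative can be positive and unbounded near singularities, so the Koebe principles for smooth maps~\cite{Koz,vSV} are unavailable. Their replacement, Lemma~\ref{lem:schw}, is the principal new ingredient. It distributes each positive term of the Schwarzian sum over the later closest approaches to $\cC$, where it is absorbed by negative terms.

Section~\ref{sec:prelim} contains preliminary estimates and Section~\ref{sec:exp} the main step. Section~\ref{sec:scales} bounds distortion and expansion times by an induction over scales, an idea used for smooth maps by Shen~\cite{Shen}. In Section~\ref{sec:induce}, a growth lemma in the style of Chernov and Zhang~\cite{CZ} yields a coding by independent random variables, of the kind introduced in~\cite{Kor,CDKM} to prove scalar ASIPs for H\"older observables. Section~\ref{sec:ASIP} proves Theorem~\ref{thm:ASIP} using the conditioning method of Berkes, Liu and Wu~\cite{BLW} (see~\cite{KW} for a vector version) and a theorem of Zaitsev. Section~\ref{sec:decay} proves Theorem~\ref{thm:decay}.

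\section{Preliminary estimates}\label{sec:prelim}

A \emph{segment} is a finite orbit $x_0,\dots,x_n$ with $x_j\notin\cC$ for $j<n$. We write
\[
\rho_j=\rho(x_j),\qquad b_j=|(f^j)'(x_0)|,\qquad u_j=b_j/b_n=|(f^{n-j})'(x_j)|^{-1}.
\]
We say that $f^n$ is \emph{regular} on an interval $T$ if the interiors of $T,\dots,f^{n-1}T$ avoid $\cC$. Fix $\sigma\in(0,1)$ and $\beta\ge0$ such that all singular orders are at most $\sigma$ and all orders are at most $1+\beta$. Taking $\kappa\le1$, we have by (A2), for small $R$,
\begin{equation}\label{eq:entry}
u_j\le1/\kappa\text{ for all $j$, if $x_n$ is the first point of the segment in $\Delta(R)$.}
\end{equation}

In order to pull back two-sided intervals, we extend $f$ smoothly a little beyond any endpoint of $I$ that is not in $\cC$. This preserves~\eqref{eq:entry}, with a smaller $\kappa$. Indeed, the points of a segment outside $I$ form an initial block, since $f(I)\subset I$. If three of $x_0,\dots,x_{n-1}$ lie outside $I$, they follow an endpoint whose whole orbit consists of endpoints not in $\cC$. The segment then stays outside $I$ near these endpoints, and cannot end near $\cC$. The pull-backs used below are short and meet a fixed smaller neighbourhood of $I$, so they never reach the new endpoints. We put $A=8/\kappa$.

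By (A1), $|f''/f'|\le C_1/\rho$. The usual induction on $n$ gives the following.

\begin{lemma}\label{lem:dist}
There is $\theta_0>0$ such that if $x_0\in T\subset I$ and $|T|\sum_{j<n}b_j/\rho_j\le\theta_0$, then each $y\in T$ satisfies $|f^jy-x_j|\le\rho_j/2$ for $j<n$, and $b_n/2\le|(f^n)'(y)|\le2b_n$.
\end{lemma}

\begin{lemma}\label{lem:size}
Let $R$ be small, let $f^n$ be regular on $T$, and suppose $f^nT\subset\Delta(2R)$.
\begin{itemize}
\item[(a)] $|T|\le AR$.
\item[(b)] Suppose that $T$ has an endpoint $f(x)$, where $x\in\Delta(c,AR)$ and $c$ is critical, and that $T$ lies on the side of $f(x)$ away from $f(c)$. Then $|T|\le CR^{\ell(c)}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Cut $T$ into at most two open intervals whose images under $f^n$ avoid $\cC$. On each of them, every function $\rho\circ f^j$ with $j\le n$ is quasiconcave, that is, its superlevel sets are intervals. Hence $\bar\rho=\min_{j\le n}\rho\circ f^j$ is quasiconcave. It is locally Lipschitz with values in $[0,2R]$, so $\int|\bar\rho'|\le4R$ over each of the two intervals.

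For almost every $y$ we have $|\bar\rho'(y)|=|(f^k)'(y)|$, where $k$ is the first time at which the minimum is attained. This is at least $\kappa$ by~\eqref{eq:entry}. Thus $\kappa|T|\le8R$.

(b) By (a), $T$ is short, so $T=f(T^-)$ for an interval $T^-$ near $c$ with endpoint $x$. Applying (a) to $T^-$ gives $T^-\subset\Delta(c,2AR)$. Now use (A1).
\end{proof}

We need the following form of the one-sided Koebe principle.

\begin{lemma}\label{lem:koebe}
Let $h$ be a $C^3$ diffeomorphism on an open interval $B$ with centre $x$. Suppose that $Sh\ge-q$, where $q\ge0$ and $|B|\int_Bq\le1$. Then $|h'(y)|\le256|h'(z)|$ whenever $z\in B$ and $y\in[x,z]$. In particular, $h$ maps each half of $B$ to an interval of length at least $|h'(x)||B|/512$.
\end{lemma}

\begin{proof}
By symmetry take $z\ge x$, and let $a$ be the left endpoint of $B$. The function $w=|h'|^{-1/2}$ satisfies $w''=-\frac12(Sh)w\le\frac12qw$. Let $v''=\frac12qv$ with $v(a)=1$ and $v'(a)=0$. Then $1\le v\le2$ on $B$. Since $(vw'-wv')'\le0$, the positive function $w/v$ is concave in the variable $s(y)=\int_a^yv^{-2}$. As $s(y)\ge|B|/8\ge s(z)/8$, it follows that $w(y)\ge w(z)/16$.
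\end{proof}

\section{Expansion at returns to the critical/singular set}\label{sec:exp}

Given an integer $N$, say that a pair $r<R$ is \emph{$\Lambda$-expanding} if $b_n\ge\Lambda$ for every segment such that $\rho_j\ge r$ for all $j\le n$, $x_n\in\Delta(R)$, and $x_j\in\Delta(R)$ for at least $N+1$ indices $j\le n$.

\begin{prop}\label{prop:exp}
There is $N$, depending only on $f$, with the following properties.
\begin{itemize}
\item[(a)] Under (LD) or (SC), for all $L,\Lambda>1$ the pair $(r,Lr)$ is $\Lambda$-expanding when $r$ is small enough.
\item[(b)] Under (SC), the pair $(r,r^{2/3})$ is $r^{-(\beta+2)/3}$-expanding when $r$ is small enough.
\end{itemize}
\end{prop}

\subsection{The summable case}

Assume (SC). Let $r<R\le r^{2/3}$, let $x_0\in\Delta(c,R)$ with $\rho_0\ge r$, and let $n\ge1$ be the first return time to $\Delta(R)$. If $c$ is singular, then $b_n\ge C^{-1}R^{\sigma-1}$ by (A1) and~\eqref{eq:entry}.

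Let $c$ be critical of order $\ell$. Fix a small $\eta>0$ and let $p\ge1$ be minimal with $E_p^2\rho_0>\eta$. Then
\[
|x_1-f(c)|\sum_{1\le j<p}\frac{D_{j-1}}{d_j}\le C\sum_{1\le j<p}\frac{(E_j^2\rho_0)^\ell}{d_jE_j}\le C\eta^\ell\sum_j\frac1{d_jE_j}\le\theta_0 .
\]
Apply Lemma~\ref{lem:dist} to the orbit of $f(c)$. For $1\le j<p$ we get
\[
\rho_j\ge d_j/2\ge C^{-1}E_j^{-1}\ge C^{-1}r^{1/2}>R,
\]
so $n\ge p$. We also get $b_p\ge C^{-1}\rho_0^{\ell-1}E_p^{2\ell-1}\ge C^{-1}\rho_0^{-1/2}$. By~\eqref{eq:entry}, $b_n\ge C^{-1}R^{-1/2}$.

So there is $\gamma>0$ such that each return multiplies the derivative by at least $R^{-\gamma}\ge r^{-2\gamma/3}$. The first entry to $\Delta(R)$ costs at most a factor $\kappa$. Choosing $N$ with $2N\gamma>\beta+2$ proves Proposition~\ref{prop:exp} under (SC).

\subsection{The Schwarzian derivative}

For the rest of this section we assume (LD). Constants may depend on $L$.

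\begin{lemma}\label{lem:schw}
Fix $L\ge1$, let $r$ be small and put $R=Lr$. Suppose that $x_n\in\Delta(R)$, and that $x_j\notin\Delta(s,r)$ for all $j<n$ and all singular $s$. Then
\[
b_n^{-2}\,Sf^n(x_0)=\sum_{j<n}Sf(x_j)u_j^2\le CR^{-1-\sigma}.
\]
\end{lemma}

\begin{proof}
The identity is the chain rule. For $j<k\le n$ define
\[
e_j=\min\{\max\{\rho_j,R\},2R\},\qquad\gamma_{jk}=\Bigl(\min_{j\le i<k}e_i-e_k\Bigr)^+,
\]
and let $Z$ be the sum of $u_k^2$ over those $k\le n$ with $\rho_k<2R$.

\emph{Step 1: a single gap.} Suppose that $\gamma=\gamma_{jk}>0$. Then $\rho_k<2R$, $\rho_k\le e_k$, and $\rho_i\ge e_k+\gamma$ for $j\le i<k$. In particular $u_j\le u_k/\kappa$. Let $B$ be the interval with centre $x_k$ and radius $\kappa\gamma/4$, and let $\delta=e_k+\gamma/4$, so that $B\subset\Delta(\delta)$.

For $j\le i<k$, let $h_i$ be the inverse branch of $f^{k-i}$ taking $x_k$ to $x_i$. As long as these branches stay within $\gamma/2$ of the points $x_i$, they avoid $\Delta(\delta)$. Then $|h_i'|\le1/\kappa$ by~\eqref{eq:entry}, so they in fact stay within $\gamma/4$. Hence they extend to all of $B$. Points of $h_i(B)$ first enter $\Delta(\delta)$ after exactly $k-i$ steps, so the intervals $h_i(B)$ are disjoint.

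We have $Sh_j\ge-q$, where $q=\sum_{j\le i<k}\bigl((Sf)^+\circ h_i\bigr)(h_i')^2$. The function $(Sf)^+$ is bounded away from the singular points. When $y=h_i(z)$ is near a singular point,
\[
|h_i'(z)|\le\kappa^{-1}|f'(y)|^{-1}\le C\rho(y)^{1-\sigma}.
\]
Changing variables and using disjointness,
\[
\int_Bq\le C\int_{\{\rho\ge R\}}\rho^{-1-\sigma}\le CR^{-\sigma}.
\]
As $|B|\le R$, Lemma~\ref{lem:koebe} applies to $h_j$.

Let $J_{jk}$ be the image under $h_j$ of the half of $B$ that points from $x_k$ towards the nearest point of $\cC$. This half lies in $\Delta(e_k)$. Thus $|J_{jk}|\ge C^{-1}\gamma_{jk}u_j/u_k$, the interval $J_{jk}$ lies within $R$ of $x_j$, and its points first enter $\Delta(e_k)$ after exactly $k-j$ steps.

\emph{Step 2: summing over gaps.} For fixed $k$, the last property shows that the intervals $J_{jk}$ are disjoint. Using also $u_j\le u_k/\kappa$, we obtain for every interval $E$,
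\[
\sum_{j<k:\,x_j\in E}\gamma_{jk}u_j^2\le C(|E|+R)u_k^2 .
\]
If $\rho_j\ge2R$, the sum $\sum_{k>j}\gamma_{jk}$ telescopes to $e_j-e_n=R$. Sum the last display over the $k$ with $\rho_k<2R$, and note that the terms $u_j^2$ with $\rho_j<2R$ are already counted in $Z$. This gives
\begin{equation}\label{eq:count}
\sum_{j\le n:\,x_j\in E}u_j^2\le C(1+|E|/R)Z .
\end{equation}

\emph{Step 3: comparing signs.} Let $Y$ be the sum of $u_j^2/\rho_j^2$ over those $j<n$ for which $x_j$ lies in a fixed small neighbourhood of a singular point. Let $s$ be singular of order $\ell$, and let $t=2^ir$ with $i\ge0$. If $x_j\in\Delta(s,2t)\setminus\Delta(s,t)$, then $u_j/\rho_j\approx t^{-\ell}u_{j+1}$, and $x_{j+1}$ lies in an interval of length $Ct^\ell$ adjacent to $f(s)$. Since $t^\ell\ge R$, these $j$ contribute at most $Ct^{-\ell}Z/R$ to $Y$, by~\eqref{eq:count}. Summing over $i$ and $s$,
\[
Y\le CR^{-1-\sigma}Z .
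\]
Also $\sum_ju_j^2\le CZ/R$ by~\eqref{eq:count}. So the positive terms $Sf(x_j)u_j^2$ add up to at most $CR^{-1-\sigma}Z$.

Write $Z=1+Z_c+Z_s$, separating the term $k=n$, the visits to critical points and the visits to singular points. For small $r$ we have $Z_s\le4R^2Y\le Z/2$, and so $Z\le2+2Z_c$. The visits counted in $Z_c$ contribute at most $-C^{-1}R^{-2}Z_c$ to the Schwarzian sum. Altogether this sum is at most
\[
CR^{-1-\sigma}(2+2Z_c)-C^{-1}R^{-2}Z_c\le2CR^{-1-\sigma}
\]
for small $r$, because $\sigma<1$.
\end{proof}

\subsection{The case of large derivatives}

\begin{lemma}\label{lem:space}
Fix $L\ge1$, let $r$ be small and put $R=Lr$. Suppose that $\rho_j\ge r$ for $j<n$ and $x_n\in\Delta(c',R)$. Suppose also that no $x_j$ with $j<n$ lies in $\Delta(c,AR)$ for a critical $c$ with $\ell(c)>\ell(c')$. Then on each side of $x_0$ there is an interval with endpoint $x_0$ and length at least $R/(256b_n)$, on which $f^n$ is regular with image in $\Delta(2R)$.
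\end{lemma}

\begin{proof}
Let $h_j$ be the inverse branch of $f^{n-j}$ taking $x_n$ to $x_j$. Let $t\le R$ be maximal such that all the $h_j$ extend to $B=(x_n-t,x_n+t)$, with images $T_j$ avoiding $\cC$ for $j<n$. By Lemma~\ref{lem:size}(a), $|T_j|\le AR$.

No $T_j$ with $j<n$ meets $\Delta(s,r/2)$ for singular $s$. Otherwise it would contain $\Delta(s,r)\setminus\Delta(s,r/2)$, giving $|T_{j+1}|\ge C^{-1}r^\sigma>AR$. Lemma~\ref{lem:schw}, with $r/2$ and $2R$ in place of $r$ and $R$, now gives $Sh_j\ge-CR^{-1-\sigma}$ on $B$. So Lemma~\ref{lem:koebe} applies to every $h_j$, and it remains to prove that $t=R$.

Suppose $t<R$. Then $h_j(z)=c\in\cC$ for some $j<n$ and some endpoint $z$ of $B$. The point $c$ is critical and $x_j\in\Delta(c,AR)$, so $1<\ell(c)\le\ell(c')$. Put $m=n-j$ and let $z'$ be the point underlying $c'$. Then $z=f^mc$ and $|z-z'|\le2R$, so $m\to\infty$ as $r\to0$.

By (LD)(i),
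\[
D_{m-1}|f^mc-z'|^{\ell(c')-1}\to\infty\quad\text{as }m\to\infty .
\]
If $z'$ is not mixed, this follows from $D_m\to\infty$ and (A1). If $z'$ is mixed, it follows from the extra requirement. Hence
\[
|h_{j+1}'(z)|=D_{m-1}^{-1}=o(R^{\ell(c')-1})
\]
as $r\to0$, uniformly over segments. Lemma~\ref{lem:koebe} gives
\[
C^{-1}r^{\ell(c)}\le|x_{j+1}-f(c)|\le256R\,|h_{j+1}'(z)|=o(R^{\ell(c')})=o(r^{\ell(c)}),
\]
a contradiction.
\end{proof}

\begin{lemma}\label{lem:noloss}
For each $L\ge1$ there is $K(L)$ such that the following holds for small $r$. If $\rho_j\ge r$ for $j<n$ and $x_n\in\Delta(Lr)$, then $b_n\ge1/K(L)$.
\end{lemma}

\begin{proof}
Put $R=Lr$ and let $x_n\in\Delta(c',R)$. We argue by downward induction on $\ell(c')$, for all $L$ at once. If Lemma~\ref{lem:space} applies, then $R/(256b_n)\le AR$ by Lemma~\ref{lem:size}(a), and we are done. This covers the highest order.

Otherwise, let $k<n$ be the last time that $x_k\in\Delta(c,AR)$ for a critical $c$ with $\ell(c)>\ell(c')$. Apply Lemma~\ref{lem:space} to $x_{k+1},\dots,x_n$, and apply Lemma~\ref{lem:size}(b) to the resulting interval on the side away from $f(c)$. This gives $u_{k+1}\le CR^{\ell(c)-1}$, and so $u_k\le CL^{\ell(c)-1}$. The inductive hypothesis, with $AL$ in place of $L$, bounds $b_k$ from below. Finally, $b_n=b_k/u_k$.
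\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exp} under (LD)]
Take $N\ge\#\cC$. Among $N+1$ visits to $\Delta(Lr)$, two lie in the same $\Delta(c,Lr)$. Lemma~\ref{lem:noloss} controls the parts of the segment before and after these two visits. So it suffices to consider segments with $n\ge1$, $x_0,x_n\in\Delta(c,Lr)$ and all $\rho_j\ge r$, and to prove that $b_n\to\infty$ uniformly as $r\to0$.

If $c$ is singular, then $b_n\ge|f'(x_0)|/K(L)\to\infty$.

Let $c$ be critical and fix $\Theta\ge L$. For $c'\in\cC$ put $R_{c'}=A^{i}\Theta r$, where $i$ is the number of elements of $\cC$ of order less than $\ell(c')$. Let $k\ge1$ be the first time that $x_k\in\Delta(c',R_{c'})$ for some $c'$ with $\ell(c')\ge\ell(c)$. Then $k\le n$. Since $R_{c''}\ge AR_{c'}$ whenever $\ell(c'')>\ell(c')$, Lemma~\ref{lem:space} applies to $x_0,\dots,x_k$ with $R=R_{c'}$.

The interval it provides on the side of $x_0$ facing $c$ has length at most $\rho_0\le Lr$. Thus $b_k\ge\Theta/(256L)$, and Lemma~\ref{lem:noloss} gives
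\[
b_n\ge\frac{\Theta}{256LK(L)}
\]
for small $r$. As $\Theta$ is arbitrary, the proof is complete.
\end{proof}

\section{Distortion and expansion times}\label{sec:scales}

From now on, (LD) and (SC) are used only through Proposition~\ref{prop:exp}.

\begin{prop}\label{prop:sum}
There is $M\ge1$ such that, for all $r>0$, every segment with $\rho_j\ge r$ for $j\le n$ satisfies
\[
\sum_{j\le n}\frac{b_j}{\rho_j}\le\frac Mr\max_{j\le n}b_j .
\]
\end{prop}

\begin{proof}
Let $\Gamma(r)$ be the supremum of $\sum(b_j/\rho_j)/\max b_j$ over such segments. It is nonincreasing in $r$, and finite by (A2). Put $L=2(2N/\kappa+1)$, let $r$ be small, and let $k_1<k_2<\cdots$ be the times of the visits to $\Delta(Lr)$. By Proposition~\ref{prop:exp}, $b_{k_{i+N}}\ge2b_{k_i}$, so $\sum_ib_{k_i}\le2N\max b_j$.

The run of other times immediately preceding $k_i$ contributes at most $\Gamma(Lr)b_{k_i}/\kappa$ to the sum, by~\eqref{eq:entry}. The final run contributes at most $\Gamma(Lr)\max b_j$. Hence
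\[
r\Gamma(r)\le2N+\tfrac12Lr\,\Gamma(Lr),
\]
and $r\Gamma(r)$ is bounded.
\end{proof}

Write $\psi_R(\rho)=\min\{1,\rho/R\}^\beta$.

\begin{lemma}\label{lem:deep}
There is $c_0>0$ such that, for small $R$, if $n$ is the first positive time with $x_n\in\Delta(R)$, then $b_n\ge c_0\psi_R(\rho_0)$.
\end{lemma}

\begin{proof}
This follows from~\eqref{eq:entry} unless $x_0\in\Delta(c,R)$ with $c$ critical. In that case put $D=b_n/b_1\ge\kappa$. Proposition~\ref{prop:sum} and~\eqref{eq:entry} give $\sum_{1\le j<n}b_j/(b_1\rho_j)\le MD/(\kappa R)$.

Let $T$ be the interval of length $\theta R/D$ with endpoint $x_1$, on the side away from $f(c)$, where $\theta=\min\{\theta_0\kappa/M,1/2\}$. By Lemma~\ref{lem:dist}, $f^{n-1}$ is regular on $T$ with image in $\Delta(2R)$. Lemma~\ref{lem:size}(b) gives $D\ge C^{-1}R^{1-\ell(c)}$, so $b_n\ge C^{-1}(\rho_0/R)^{\ell(c)-1}$.
\end{proof}

Let $H(r)$ be the least $n$ such that every segment $x_0,\dots,x_n$ with $\rho_j\ge r$ for $j<n$ has $\max_jb_j\ge2$. This is finite by (A2), and nonincreasing in $r$.

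\begin{prop}\label{prop:time}
As $r\to0$, $H(r)=O(r^{-\alpha})$ for every $\alpha>0$. Under (SC), $H(r)=O(|\log r|^K)$ for some $K$.
\end{prop}

\begin{proof}
For the first claim, fix a large $L$ and put $r_i=r_{i-1}/L$. For the second, put $r_i=r_{i-1}^{3/2}$. Let $L_i=r_{i-1}/r_i$ and $L_0=L_1$. If $r_0$ is small, then in both cases $(r_i,r_{i-1})$ is $L_i^{\beta+2}$-expanding, $L_i\ge\max\{2,1/c_0\}$, and $L_{i-1}\ge L_i^{1/2}$.

Let $t_i$ be the least $n$ such that every segment $x_0,\dots,x_n$ with $\rho_j\ge r_i$ for $0<j<n$ has $b_j\ge L_i\psi_{r_i}(\rho_0)$ for some $1\le j\le n$. Then $t_0<\infty$ by (A1) and (A2), and $H(r_i)\le t_i$. Both claims follow once we show that $t_i\le C_2t_{i-1}$, with $C_2$ depending only on $N$ and $\beta$.

Abbreviate $L=L_i$ and $\psi=\psi_{r_i}(\rho_0)$. Consider a segment with $\rho_j\ge r_i$ for $0<j<n$ and $b_j<L\psi$ for $1\le j\le n$. Let $k_1<\dots<k_p$ be the times in $(0,n)$ of the visits to $\Delta(r_{i-1})$, and put $k_0=0$, $k_{p+1}=n$. We have $\psi_{r_{i-1}}(\rho_0)\ge L^{-\beta}\psi$, and $\psi_{r_{i-1}}(\rho_{k_s})\ge L^{-\beta}$ for $1\le s\le p$. Lemma~\ref{lem:deep} therefore gives
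\[
b_{k_s}\ge L^{-s(\beta+1)}\psi\qquad(1\le s\le p).
\]
If $p>N$, then $b_{k_{N+1}}\ge L^{\beta+2}b_{k_1}\ge L\psi$, which is excluded. So $p\le N$.

Now consider the stretch from $k_s$ to $k_{s+1}$. Unless the stretch ends first, $b_j$ reaches $L^{-(N+1)(\beta+1)}\psi$ within $t_{i-1}$ steps. After that it is repeatedly multiplied by at least $L^{1/2}$, each time within $t_{i-1}$ further steps. Since $b_j<L\psi$, this can happen at most $2(N+1)(\beta+1)+2$ times. There are at most $N+1$ stretches, and the required bound follows.
\end{proof}

\section{The inducing scheme}\label{sec:induce}

\subsection{A growth lemma}

\begin{lemma}\label{lem:growth}
There are $\Lambda>1$ and $r_*\in(0,1)$ such that every interval $J\subset I$ of length $r\le r_*$ has a finite partition (mod $0$) into intervals $\omega$, with integers $0\le m=m(\omega)\le\Lambda H(r/\Lambda)$, satisfying:
\begin{itemize}
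\item[(a)] $|\omega|\le r/8$, $f^m$ is regular on $\omega$, and $\bigl|(\log|(f^m)'|)'\bigr|\le1/(10|\omega|)$ on $\omega$;
\item[(b)] $\sum_\omega(|\omega|/r)\,|f^m\omega|^{-1/2}\le\frac14r^{-1/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
We choose a small $\theta>0$, then a large $\Lambda$, and then $r_*$ so that $(r/\Lambda,2\Lambda^2r)$ is $\Lambda$-expanding for $r\le r_*$. Divide $J$ into eight equal open pieces, all called active. At time $j=0,1,\dots$, treat each active piece $\omega$ by the first of these rules that applies.
\begin{enumerate}
\item If $\sup_\omega|(f^j)'|\ge\Lambda$, stop $\omega$ with $m=j$.
\item If $f^j\omega$ meets $\Delta(\Lambda^2r)$, cut $\omega$ wherever $\rho\circ f^j=(1+\theta)^ir/\Lambda$ for some $i\ge0$. Stop the resulting pieces with image in $\Delta(r/\Lambda)$, with $m=j$. The others remain active.
\item Otherwise $\omega$ remains active.
\end{enumerate}

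Points that remain active after time $j$ have $\rho_i>r/\Lambda$ and $b_i<\Lambda$ for all $i\le j$. Hence $m\le\lceil\log_2\Lambda\rceil H(r/\Lambda)$. When rule~2 applies we have $|f^j\omega|<\Lambda r$, so $f^j\omega\subset\Delta(2\Lambda^2r)$ and at most $C\log\Lambda$ pieces are created. By the choice of $r_*$, no point remains active after $N+1$ applications of rule~2. So the total number of pieces is at most $P=8(C\log\Lambda)^{N+1}$.

Let $\omega$ be a stopped piece. At no more than $N$ times $j<m$ was rule~2 applied, and at these times $|f^j\omega|\le\theta\inf_{f^j\omega}\rho$. The remaining times form at most $N+1$ runs. By Proposition~\ref{prop:sum}, each run contributes at most $M/(\Lambda r)$ to $\sum_{j<m}b_j/\rho_j$ at each point of $\omega$. Thus
\[
\int_\omega\sum_{j<m}\frac{b_j}{\rho_j}\,dx\le\eta:=N\theta+\frac{(N+1)M}{\Lambda} .
\]
Arrange that $2C_1\eta\le1/10$. Then each $b_j$ with $j\le m$ varies on $\omega$ by a factor at most~$2$. Hence $b_j|\omega|\le2|f^j\omega|$, which gives $|\omega|\sum_{j<m}b_j/\rho_j\le2\eta$ pointwise. This proves (a).

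If $\omega$ is stopped by rule~1, then $|f^m\omega|\ge\Lambda|\omega|/2$. If it is stopped by rule~2, then $\kappa|\omega|\le|f^m\omega|\le2r/\Lambda$ by~\eqref{eq:entry}. In both cases its term in (b) is at most $\kappa^{-1}(2/\Lambda)^{1/2}r^{-1/2}$. Since $P\Lambda^{-1/2}\to0$ as $\Lambda\to\infty$, (b) follows.
\end{proof}

\subsection{Regeneration}

Call a sequence \emph{rapid} if it is $O(n^{-q})$ for all $q$ in case (LD), or $O(e^{-n^\gamma})$ for some $\gamma>0$ in case (SC). Let $\Leb_U$ denote normalised Lebesgue measure on $U$.

\begin{prop}\label{prop:regen}
There are finitely many intervals $U$ with the following properties. For each $U$ there are a countable set of letters $a$, probabilities $p_a>0$, integers $\tau(a)\ge1$, and inverse branches $g_a:U\to U$ of $f^{\tau(a)}$, such that $|g_a'|\le\frac12$,
\begin{equation}\label{eq:regen}
\Leb_U=\sum_ap_a\,(g_a)_*\Leb_U ,
\end{equation}
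and $\sum_{\tau(a)>n}p_a$ is rapid. Moreover, $\Leb_I$ is a countable convex combination of measures, each of which is sent by an iterate of $f$ to one of the $\Leb_U$.
\end{prop}

\begin{proof}
A \emph{standard pair} is an interval $J$ together with a probability density $p$ on $J$ satisfying $|(\log p)'|\le1/(2|J|)$. Then $e^{-1/2}\le p|J|\le e^{1/2}$. We define a Markov chain on standard pairs, and put $V=|J|^{-1/2}\ge1$.

Suppose that $J$ is \emph{short}, meaning $|J|\le r_*$. Choose a piece $\omega$ from Lemma~\ref{lem:growth} with probability $\int_\omega p$, and push the conditional density forward by $f^{m(\omega)}$. By part~(a) of the lemma, the new density has logarithmic derivative at most $(\frac1{16}+\frac1{10})e^{1/10}/|f^m\omega|$, so the new pair is standard. By part~(b), the new value $V'$ of $V$ satisfies $\E V'\le V/2$.

Suppose that $J$ is \emph{long}, meaning $|J|>r_*$. Fix once and for all a partition of $I$ into equal intervals of length in $[r_*/4,r_*/2]$, and select one of them, $U$, contained in $J$. Split $p$ into the constant $\frac12\inf_Up$ on $U$, the remainder on $U$, and the restrictions to the components of $J\setminus U$. After normalisation, each part is a standard pair. Choose one of them with probability equal to its mass, and set $m=0$. If the constant part is chosen, we say that the chain \emph{regenerates at $U$}. This has probability bounded below, and $\E V'\le C$.

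It follows that $\sup_k\E V_k<\infty$ for each initial pair. Also, the probability of seeing no long pair within $k$ moves is at most $2^{-k}V$. Therefore the numbers of moves between successive visits to long pairs have uniformly exponential conditional tails, and so do the numbers of moves between regenerations. The successive regeneration intervals form a finite Markov chain. The intervals in the statement are its recurrent states.

Start from $\Leb_U$, with $U$ recurrent, and let $\nu$ be the number of moves until the next regeneration at $U$. Then $\nu$ has exponential tails. The letters are the possible paths up to time $\nu$. For such a path $a$, let $p_a$ be its probability, $\tau(a)$ the sum of its times $m$, and $g_a$ the composition of its inverse branches. Each move writes the current measure as the average of the pull-backs of the next ones, which gives~\eqref{eq:regen}. Starting the chain from $\Leb_I$ gives the last assertion in the same way.

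The inverse branch of a move from $J$ to $J'$ has derivative at most $|J|/|J'|$, and at most $|J|/(2|J'|)$ if $J$ is short. Since $U$ is short, $|g_a'|\le\frac12$. In particular $\tau(a)\ge1$.

Finally, for $k\ge1$ and $s>0$,
\[
\PP\bigl(\tau>k\Lambda H(s/\Lambda)\bigr)\le\PP(\nu>k)+\sum_{i<k}\PP(|J_i|<s)\le Ce^{-k/C}+Cks^{1/2}.
\]
Now apply Proposition~\ref{prop:time}. Under (LD), take $k=\lfloor\sqrt n\rfloor$ and $s=n^{-q}$ with $q$ arbitrary. Under (SC), take $k=\lfloor n^\gamma\rfloor$ and $s=e^{-k}$ with $\gamma<1/(K+1)$. In each case we find that $\PP(\tau>n)$ is rapid.
\end{proof}

\subsection{Coding by independent letters}\label{ss:coding}

Fix one of the intervals $U$. By~\eqref{eq:regen},
\[
\mu=\frac1{\E\tau}\sum_ap_a\sum_{0\le j<\tau(a)}(f^j\circ g_a)_*\Leb_U
\]
is an acip, and $\Leb_U\ll\mu$.

Let $(\varepsilon_n)_{n\in\Z}$ be independent letters with law $(p_a)$. Let $(\xi_n)$ be the stationary Markov chain on $\{(a,j):0\le j<\tau(a)\}$ that moves from $\xi_n=(a,j)$ to $(a,j+1)$ if $j+1<\tau(a)$, and to $(\varepsilon_{n+1},0)$ otherwise. We call $j$ the \emph{level}. Let $a_1,a_2,\dots$ be the letters adopted after time $n$, and let $y_n$ be the point to which $g_{a_1}\circ\dots\circ g_{a_k}(U)$ shrinks.

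By~\eqref{eq:regen}, $y_n$ has law $\Leb_U$, and it is independent of $\xi_n$. Define $X_n=f^j(g_ay_n)$, where $\xi_n=(a,j)$. Then $X_n$ has law $\mu$, and $X_{n+1}=f(X_n)$ almost surely.

\begin{proof}[Proof of Theorem~\ref{thm:acip}]
The chain $(\xi_n)$ is irreducible and positive recurrent, so $\mu$ is ergodic. Hence $\Leb_U$-almost every point is in the basin of $\mu$. By the last assertion of Proposition~\ref{prop:regen}, the basins of these finitely many measures cover almost all of $I$. In particular there are no other ergodic acips.
\end{proof}

In proving the remaining theorems we may assume that $k=\gcd\{\tau(a)\}$ equals~$1$. To see this, apply the construction to $f^k$ with the times $\tau/k$. It gives an $f^k$-invariant measure $\mu_0$ with $\mu=k^{-1}\sum_{i<k}f^i_*\mu_0$. The observable $\phi_k$ is $\BV$ and has mean zero for $\mu_0$. Since $\phi$ is bounded, the ASIP for $(f^k,\mu_0,\phi_k)$ implies the ASIP for $(f,\mu,\phi)$. If $\mu$ is mixing, then it is ergodic for $f^k$, so $\mu_0=\mu$. Decay for $f^k$, applied to $w\circ f^i$ with $i<k$, then gives decay for $f$.

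\begin{lemma}\label{lem:local}
Suppose $\gcd\{\tau(a)\}=1$. There is a rapid sequence $\eta_m$ such that:
\begin{itemize}
\item[(a)] $X_0$ agrees with a function of $(\varepsilon_i)_{i\ge-m}$, outside an event of probability at most $\eta_m$;
\item[(b)] $\E\bigl|\phi(X_0)-\E[\phi(X_0)\mid\varepsilon_{-m},\dots,\varepsilon_m]\bigr|\le\eta_m\|\phi\|_{\BV}$ for all $\phi\in\BV$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Start a second chain at $\xi'_{-m}=(\varepsilon_{-m},0)$ and drive it with the same letters. The two chains use different $\varepsilon_i$ until they are first at level $0$ together, and from then on they coincide. So this meeting time has the same law as for two independent chains.

By the renewal theorem there are $c>0$ and $n_0$ such that a chain at level $0$ is again at level $0$ after $n$ steps with probability at least $c$, for all $n\ge n_0$. At any given time, a chain must wait more than $s$ steps to reach level $0$ with probability at most $\sum_{i\ge s}\PP(\tau>i)$. If neither of two independent chains must wait that long, then with probability at least $c^2$ both are at level $0$ exactly $s+n_0$ steps later. Thus, for $k(s+n_0)\le m$,
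\[
\PP(\xi'_0\ne\xi_0)\le(1-c^2)^k+2k\sum_{i\ge s}\PP(\tau>i).
\]
Taking $k$ and $s$ of order $\sqrt m$ proves (a).

(b) Let $k=\lfloor\sqrt m\rfloor$, and let $y'$ be the image of the midpoint of $U$ under $g_{a_1}\circ\dots\circ g_{a_k}$. Then $|y_0-y'|\le2^{-k}|U|$. Given $\xi_0=(a,j)$, the point $y_0$ is uniformly distributed on $U$. The function $\tilde\phi=\phi\circ f^j\circ g_a$ has variation at most $\var\phi$, because $f^j\circ g_a$ is monotone. Integrating the variation of $\tilde\phi$ over the $2^{-k}|U|$-neighbourhood of $y_0$ gives
\[
\E|\tilde\phi(y_0)-\tilde\phi(y')|\le2^{1-k}\var\phi .
\]
Outside an event of rapid probability, $\xi_0=\xi'_0$ and the letters $a_1,\dots,a_k$ are adopted by time $m$. So outside this event, $\tilde\phi(y')$ agrees with a function of $\varepsilon_{-m},\dots,\varepsilon_m$ that is bounded by $\sup|\phi|$. Conditional expectation is within a factor $2$ of the best $L^1$ approximation, and (b) follows.
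\end{proof}

\section{The almost sure invariance principle}\label{sec:ASIP}

We use the following result of Zaitsev~\cite[Corollary~3]{Zai}, as quoted in~\cite[Section~5]{Gou}.

\begin{thm}\label{thm:Zai}
Let $Y_1,\dots,Y_K$ be independent centred random vectors in $\R^d$. Let $p\ge2$ and $M_p=(\sum_i\E|Y_i|^p)^{1/p}$. Suppose that the indices can be split into $s$ consecutive groups, each of whose sums has covariance matrix between $100M_p^2\,\mathrm{Id}$ and $100CM_p^2\,\mathrm{Id}$. Then the $Y_i$ can be coupled with independent centred Gaussian vectors $G_i$, with the same covariances, so that
\[
\PP\Bigl(\max_{k\le K}\Bigl|\sum_{i\le k}(Y_i-G_i)\Bigr|\ge M_pz\Bigr)\le C'z^{-p}+e^{-z/C'}
\]
for $z\ge C'\log s$. Here $C'$ depends only on $C$, $d$ and $p$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:ASIP}]
Put $Z_n=\phi(X_n)$ and $Z_n^{(m)}=\E[Z_n\mid\varepsilon_{n-m},\dots,\varepsilon_{n+m}]$. These variables are bounded and centred. By Lemma~\ref{lem:local}, $|Z_n-Z_n^{(m)}|_p=O(m^{-q})$ for all finite $p$ and $q$. Hence $\Sigma=\sum_{n\in\Z}\E Z_0Z_n^T$ converges, and the corresponding matrix $\Sigma^{(m)}$ for $Z^{(m)}$ equals $\Sigma+O(m^{-q})$ for all $q$.

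\emph{Step 1: degenerate directions.} Let $\E_n$ denote conditional expectation given $(\varepsilon_i)_{i\le n}$. The series
\[
\chi_n=\sum_{k\ge n}\E_{n-1}Z_k-\sum_{k<n}(Z_k-\E_{n-1}Z_k)
\]
converges in every $L^p$, $p<\infty$. The variables $Z_n+\chi_{n+1}-\chi_n$ are stationary martingale differences, so their covariance is $\Sigma$. If $\Sigma e=0$, it follows that $e\cdot\sum_{k<n}Z_k=e\cdot(\chi_0-\chi_n)$. By Borel--Cantelli, this is almost surely $O(n^\lambda)$ for every $\lambda>0$. After projecting onto the range of $\Sigma$ and changing coordinates, we may assume $\Sigma=\mathrm{Id}$.

\emph{Step 2: blocks.} Fix $\epsilon\in(0,1/10)$, and let $Q$ be a large power of $2$. Put $m=\lfloor Q^\epsilon\rfloor$ and $l=m^3$. Call an error \emph{negligible} if it is $O(Q^{5\epsilon})$, uniformly over the partial sums considered, outside an event of probability $O(1/Q)$. Replacing $Z_n$ by $Z_n^{(m)}$ for $Q\le n<2Q$ makes a negligible error.

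Split $(\varepsilon_n)_{Q\le n<2Q}$ into consecutive strings $\pi_1,\zeta_1,\pi_2,\dots,\zeta_K,\pi_{K+1}$ and a remainder shorter than $l+2m$. The strings $\pi_i$ have length $2m$ and the $\zeta_i$ have length~$l$. Let $Y_i$ be the sum of the $l+2m$ terms $Z_n^{(m)}$ whose windows $[n-m,n+m]$ meet $\zeta_i$. These sums account for all but $O(l)$ of the terms.

Write $Y_i=Y_i^-+Y_i^0+Y_i^+$, where $Y_i^-$ collects the $2m$ terms whose windows meet $\pi_i$, and $Y_i^+$ those whose windows meet $\pi_{i+1}$. Condition on $\pi=(\pi_i)$. Then the $Y_i$ are independent. Also $Y_i^-$ is independent of $Y_i^+$, and each of them is correlated with only $O(m)$ terms of $Y_i^0$. Since $\Cov Y_i^0=l\,\mathrm{Id}+O(m^2)$, we can write
\[
\E[Y_i\mid\pi]=F^-(\pi_i)+F^+(\pi_{i+1}),\qquad\Cov(Y_i\mid\pi)=V^-(\pi_i)+V^+(\pi_{i+1}),
\]
where $F^\pm=O(m)$ and $V^\pm=\frac l2\mathrm{Id}+O(m^2)$ are positive definite.

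\emph{Step 3: two Gaussian approximations.} Take $p=1/\epsilon$. Consider any $K$ independent centred vectors with $L^p$ norms $O(l)$ and covariances comparable to $l\,\mathrm{Id}$. Then $M_p=O(Q^{4\epsilon})$. Each covariance has norm at most $M_p^2$, while their sum is comparable to $Q\,\mathrm{Id}$, and $Q\gg M_p^2$. So the groups required in Theorem~\ref{thm:Zai} can be formed greedily. With $z=Q^\epsilon$, the resulting error is negligible.

Apply this to $Y_i-\E[Y_i\mid\pi]$, conditionally on each of the countably many values of $\pi$. On an enlarged probability space, the Gaussian vectors obtained can be written as
\[
V^-(\pi_i)^{1/2}G_i^-+V^+(\pi_{i+1})^{1/2}G_{i+1}^+,
\]
where the $G_i^\pm$ are independent standard Gaussian vectors, independent of $\pi$. Regrouping the terms, we see that the partial sums of the $Y_i$ differ negligibly from those of
\[
Y_i'=F^-(\pi_i)+F^+(\pi_i)+V^-(\pi_i)^{1/2}G_i^-+V^+(\pi_i)^{1/2}G_i^+ .
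\]

The $Y_i'$ are independent, identically distributed and centred. By the law of total covariance, sums of $k$ consecutive $Y_i$ and of $k$ consecutive $Y_i'$ have covariances that differ by an amount bounded in $k$. Extending the strings indefinitely and letting $k\to\infty$, we find
\[
\Cov Y_i'=(l+2m)\Sigma^{(m)}=(l+2m)\bigl(\mathrm{Id}+O(1/Q)\bigr).
\]
A second application of Theorem~\ref{thm:Zai}, followed by a rescaling with negligible error, replaces the $Y_i'$ by independent Gaussian vectors with covariance $(l+2m)\mathrm{Id}$. Realise these as the increments of a standard Brownian motion $W$ over the index ranges of the $Y_i$. The fluctuations of the sums and of $W$ over $O(l)$ consecutive indices are negligible.

\emph{Step 4: conclusion.} We have coupled $(\varepsilon_n)_{Q\le n<2Q}$ with the increments of $W$ on $[Q,2Q]$. Different powers $Q$ involve disjoint sets of letters, so we may take these couplings to be independent. By Borel--Cantelli, almost surely
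\[
\max_{Q\le n\le2Q}\Bigl|\sum_{Q\le k<n}Z_k-\bigl(W(n)-W(Q)\bigr)\Bigr|=O(Q^{5\epsilon}).
\]
Summing over dyadic blocks gives the ASIP with exponent $5\epsilon$, and $\epsilon$ is arbitrarily small.
\end{proof}

\section{Decay of correlations}\label{sec:decay}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
By Theorem~\ref{thm:acip} and its proof, $\mu$ is one of the measures of \S\ref{ss:coding}, and we may assume $\gcd\{\tau(a)\}=1$. Choose a version of $w$ that is bounded everywhere by $|w|_\infty$. Let $n\ge3$ and $m=\lfloor n/3\rfloor$.

By Lemma~\ref{lem:local}(b), $v(X_0)$ is within $\eta_m\|v\|_{\BV}$ in $L^1$ of a function of $\varepsilon_{-m},\dots,\varepsilon_m$ that is bounded by $\sup|v|$. By Lemma~\ref{lem:local}(a) and stationarity, $w(X_n)$ agrees outside an event of probability $\eta_m$ with a function of $(\varepsilon_i)_{i\ge n-m}$ that is bounded by $|w|_\infty$. These two functions are independent, since $n-m>m$. Therefore
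\[
\bigl|\Cov\bigl(v(X_0),w(X_n)\bigr)\bigr|\le C\eta_{\lfloor n/3\rfloor}\|v\|_{\BV}|w|_\infty .
\]
The sequence $\eta_{\lfloor n/3\rfloor}$ is rapid, which proves both (a) and (b).
\end{proof}

\end{document}
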